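\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}

\begin{document}
\title{Falconer type functions in three variables\\ below the threshold $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\in\RR[x,y,z]$ be a quadratic polynomial that cannot be written as $F(x,u(y,z))$ in any ordering of the variables. We prove that $f(A,B,C)$ has positive Lebesgue measure whenever the compact sets $A,B,C\subset\RR$ have Hausdorff dimension greater than $2/3-c$, where $c>0$ is absolute. More generally, the condition $\dim_H(A)+\dim_H(B)+\dim_H(C)>2$ of Koh, Pham and Shen can be weakened as soon as the three dimensions are positive. The same holds for real analytic functions outside an explicit exceptional class. We also show that the threshold cannot always be lowered to $1/2$: for $(x+y+z)^2+x-y$ it lies strictly between $1/2$ and $2/3$.
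\end{abstract}

\section{Introduction}

A polynomial in three variables should expand Cartesian products unless it has the additive shape $g(h(x)+k(y)+l(z))$. If $f$ is quadratic, depends on each variable, and is not of this shape, then $\#f(A,B,C)\gtrsim\min\{N^{3/2},p\}$ for sets of size $N$ in $\mathbb{F}_p$, by a theorem of T. Pham, Vinh and de Zeeuw \cite{PVZ}. Over the reals the exponent $3/2$ is due to Raz, Sharir and de Zeeuw \cite{RSZ}, and Raz \cite{Raz} has improved it for one family of polynomials.

In the continuous problem, size is measured by the Hausdorff dimension $\dim_H$ and the Lebesgue measure $|\cdot|$.

\begin{definition}
The threshold $s(f)$ is the infimum of all $s$ such that $|f(A,A,A)|>0$ for every compact $A\subset\RR$ with $\dim_H(A)>s$.
\end{definition}

For the quadratics above, Koh, T. Pham and Shen \cite{KPS} proved that $|f(A,B,C)|>0$ if
\[\dim_H(A)+\dim_H(B)+\dim_H(C)>2,\]
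so that $s(f)\le 2/3$. M.-Q. Pham \cite{Ph} extended this to real analytic functions. Li, M.-Q. Pham, T. Pham and Shen \cite{LPPS} then obtained $\dim_H f(A,A,A)\ge\min\{\frac32\dim_H(A),1\}$, as well as the threshold $3/4$ in two variables. In three variables their threshold for positive measure is again $2/3$, the value given by $L^2$ bounds for Fourier integral operators. Stronger expansion is known for Ahlfors regular sets \cite{OS}, but we know of no function of three variables for which $s(f)<2/3$ has been proved.

Our main result passes this value, with no regularity assumption on the sets.

\begin{theorem}\label{quad}
For every $\eta>0$ there is $\epsilon>0$ with the following property. Let $f\in\RR[x,y,z]$ be a quadratic polynomial that is not of the form $F(x,u(y,z))$, with $F$ and $u$ polynomials, in any ordering of the variables. If $A,B,C\subset\RR$ are compact, each has dimension at least $\eta$, and
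\[\dim_H(A)+\dim_H(B)+\dim_H(C)>2-\epsilon,\]
then $|f(A,B,C)|>0$.
\end{theorem}

\begin{theorem}\label{analytic}
The same conclusion holds, with $\epsilon$ depending only on $\eta$, for every real analytic $f$ on a connected open neighborhood of $A\times B\times C$ that satisfies no identity
\begin{equation}\label{hirota}
a\,f_xf_{yz}+b\,f_yf_{xz}+c\,f_zf_{xy}=0
\end{equation}
with constants $(a,b,c)\ne(0,0,0)$, $a+b+c=0$.
\end{theorem}

\begin{corollary}\label{examples}
There is an absolute constant $c>0$ such that $s(f)\le 2/3-c$ for every $f$ in Theorem \ref{quad}. In particular this holds for
\begin{enumerate}
\item $xy+yz+zx$;
\item $(x-y)(x-z)$;
\item $zx+(1-z)y$;
\item $(x+y+z)^2+x-y$.
\end{enumerate}
\end{corollary}

These four polynomials qualify because $f_y/f_z$ is independent of $x$ when $f=F(x,u(y,z))$, and this fails for each of them in every ordering. Equation \eqref{hirota} is the dispersionless Hirota equation of web geometry \cite{Za}. Functions of additive shape satisfy it for all $a,b,c$ with sum zero.

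Some lower bound on each dimension is needed. Let $E\subset[0,1]$ consist of the numbers whose binary digits vanish at the positions $j^3,\dots,j^3+j$ for all $j$. Then $\dim_H(E)=1$ and $|E+E|=0$. So $xy+yz+zx$ has a null image on $e^E\times e^E\times\{0\}$, where the dimensions add up to $2$.

What is the true threshold? Falconer's lattice construction \cite{Fa85} gives $s(f)\ge1/2$ for quadratics with rational coefficients. For the four-variable function $(x-y)^2+(z-w)^2$, the value $1/2$ is correct by the recently announced proof of Falconer's distance conjecture \cite{OAI,ILLLR}. One would therefore like $s(f)\le 1/2$ for all the quadratics of \cite{KPS}. This is false.

\begin{theorem}\label{counter}
Let $f=\ell_1^2+\ell_2$, where $\ell_1,\ell_2$ are linear forms in $x,y,z$ with integer coefficients. Then there is a compact $A\subset[0,1]$ with $\dim_H(A)>1/2$ and $|f(A,A,A)|=0$. In particular,
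\[\tfrac12<s\big((x+y+z)^2+x-y\big)<\tfrac23 .\]
\end{theorem}

The arithmetic behind Theorem \ref{counter} is that of Pohoata's counterexample to the Elekes--R\'onyai problem for finite sets \cite{Po}; see also \cite{RSW}. What we add is the even distribution of the points that a Cantor construction requires.

Our results have two limitations. We do not compute $\epsilon$, and so we do not determine $s(f)$. Also, Theorem \ref{quad} covers an open dense set of quadratics but omits those of the form $F(x,u(y,z))$. For these, which include $xy+z$, $x(y+z)$ and $(x-y)^2+z$, the best upper bound remains $2/3$.

\section{A special case of Theorem \ref{quad}}

In this section we state the Fourier estimate behind both theorems, collect some tools, and treat one family of quadratics that Theorem \ref{analytic} misses.

Write $e(t)=e^{2\pi it}$. A nonzero compactly supported measure $\mu$ on $\RR$ is $\alpha$-Frostman if $\mu(I)\lesssim|I|^\alpha$ for all intervals $I$. Suppose that $\mu_i$ is $\alpha_i$-Frostman, with $\alpha_1,\alpha_2\in[\sigma,1-\sigma]$ and $\alpha_3>0$, and let $\nu=f_*(\mu_1\times\mu_2\times\mu_3)$. We shall find $\epsilon=\epsilon(\sigma)>0$ such that, after restricting the $\mu_i$ to suitable intervals,
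\begin{equation}\label{goal}
\int_R^{4R}|\widehat\nu|^2\lesssim R^{2-\epsilon-\alpha_1-\alpha_2-\alpha_3}\qquad(R=4,4^2,\dots).
\end{equation}
This suffices for Theorems \ref{quad} and \ref{analytic}. Indeed, take $\sigma=\eta/4$. By Frostman's lemma, $A,B,C$ carry such measures with $\alpha_i\ge\eta/2$ and $2-\epsilon<\sum\alpha_i\le2$. The two smallest exponents lie in $[\sigma,1-\sigma]$, and we permute the variables to make them $\alpha_1,\alpha_2$. Then \eqref{goal} gives $\widehat\nu\in L^2$, so the support of $\nu$ has positive measure.

We prove \eqref{goal} by contradiction. If no $\epsilon$ works, then for every $n$ there are data $f,\mu_i$ for which it fails with $\epsilon=1/n$ at arbitrarily large $R$. Choose $R=R_n$ so large that all constants attached to the $n$th data, including bounds on the first $n$ derivatives, are at most $\log R_n$. We drop the index $n$ and pass to subsequences freely. We write $X\la Y$ for $X\le R^{o(1)}Y$, and $X\approx Y$ if also $Y\la X$. The $o(1)$ is uniform over all objects that occur for a given $n$. This is why $\epsilon$ does not depend on $f$.

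Our main tool is the following form of the discretized sum-product theorem.

\begin{theorem}[Bourgain \cite{Bo}; see {\cite[Proposition 3.2]{BD}}]\label{bourgain}
For every $\kappa>0$ there are $k\in\mathbb N$ and $\tau,C>0$ such that the following holds. Let $|t|\ge1$, and let $\theta_1,\dots,\theta_k$ be measures on $[1,2]$ of mass at most $1$, with $\theta_j(I)\le|I|^\kappa$ whenever $|t|^{-1}\le|I|\le|t|^{-\tau}$. Then $|\int e(tx_1\cdots x_k)\,d\theta_1\cdots d\theta_k|\le C|t|^{-\tau}$.
\end{theorem}

We use a variant, with different $k,\tau,C$ depending only on $\kappa$. If $M\ge1$ and the $\theta_j$ are probability measures on $[-M,M]$ with $\theta_j(I)\le M|I|^\kappa$ for $|I|\ge1/|t|$, then
\begin{equation}\label{decay}
\Big|\int e(tx_1\cdots x_k)\,d\theta_1\cdots d\theta_k\Big|\le CM^C|t|^{-\tau}.
\end{equation}
To see this, fix a small $\gamma>0$. We may assume $M\le|t|^{\gamma\kappa/2}$. Discard $\{|x_j|\le|t|^{-\gamma}\}$, cut the rest into $O(\log|t|)$ dyadic intervals, rescale each to $[1,2]$, and apply Theorem \ref{bourgain} with exponent $\kappa/2$.

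We also use the theorems of Balog--Szemer\'edi--Gowers and Pl\"unnecke \cite{TV}. If a finite $S\subset\ZZ$ has at least $(\#S)^3/K$ additive quadruples, then some $S'\subset S$ satisfies $\#S'\ge(CK)^{-C}\#S$ and $\#(jS'-jS')\le(CK)^{Cj}\#S'$ for all $j\geq 1$, where $C$ is absolute.

\begin{lemma}\label{frost}
Let $\mu$ be $\alpha$-Frostman, and let $\psi$ be supported in an interval $I$, with $|\psi|\le1$. If $\Xi$ is a $|I|^{-1}$-separated subset of an interval of length $L\ge|I|^{-1}$, then
\[\sum_{\xi\in\Xi}|\widehat{\psi\mu}(\xi)|^2\lesssim|I|\,L^{1-\alpha}\mu(I).\]
\end{lemma}
\begin{proof}
Using a Fej\'er majorant, the integral of $|\widehat{\psi\mu}|^2$ over an interval of length $3L$ is
\[\lesssim\int_I\int_I L(1+L|x-y|)^{-2}\,d\mu(x)d\mu(y)\lesssim L^{1-\alpha}\mu(I).\]
Center $I$ at $0$. The same bound holds for $x\psi/|I|$ in place of $\psi$, and this controls the derivative of $\widehat{\psi\mu}$. Now apply Sobolev's inequality on an interval of length $|I|^{-1}$ around each $\xi$.
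\end{proof}

For functions on $\RR^d$, $d\in\{1,2\}$, and a real $\lambda$ with $|\lambda|\approx|1-\lambda|\approx1$, put
\[\cT_\lambda(F_1,F_2,F_3,F_4)=\iint F_1(v)F_2(u+\lambda v)F_3(u+v)F_4(u)\,du\,dv.\]
Any two of the four arguments are coordinates. So by Cauchy--Schwarz, for every ordering $i,j,k,l$ of the indices,
\begin{equation}\label{holder}
|\cT_\lambda|\la\|F_1\|_2\|F_2\|_2\|F_3\|_2\|F_4\|_2,\qquad|\cT_\lambda|\la\|F_i\|_\infty\|F_j\|_1\|F_k\|_2\|F_l\|_2.
\end{equation}

\begin{lemma}\label{energy}
Let $X\subset\RR^d$ have finite positive measure and let $m=1_X/|X|$. Suppose that $\cT_\lambda(1_X,F_2,F_3,F_4)\ga|X|^{1/2}$ for some $F_i\ge0$ with $\|F_i\|_2\la1$. Then
\[\int|\widehat m(\xi)|^2|\widehat m(\lambda\xi)|^2\,d\xi\ga|X|^{-1}.\]
\end{lemma}
\begin{proof}
The part of $F_3$ where $F_3>M|X|^{-1/2}$ has $L^1$ norm $\la|X|^{1/2}/M$. By \eqref{holder}, with a suitable $M\la1$, we can discard it. Then $H(t)=\int F_3(u+t)^2F_2(u)^2du$ satisfies $\|H\|_2\le\|F_3^2\|_2\|F_2^2\|_1\la|X|^{-1/2}$. Cauchy--Schwarz in $u$, followed by $2ab\le a^2+b^2$, gives
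\begin{align*}
|X|&\la\int_X\int_X\int F_3(u+v)F_2(u+\lambda v')\cdot F_3(u+v')F_2(u+\lambda v)\,du\,dv\,dv'\\
&\le\int_X\int_X H(v-\lambda v')\,dv\,dv'\le|X|^2\|m_\lambda\|_2\|H\|_2.
\end{align*}
Here $m_\lambda$ is the density of $v-\lambda v'$ for independent uniform $v,v'\in X$. Hence $\|m_\lambda\|_2^2\ga|X|^{-1}$, which is the claim by Plancherel.
\end{proof}

We now come to the special case. The idea of reaching a multiplicative convolution by repeated differencing is taken from Bourgain and Dyatlov \cite{BD}.

\begin{lemma}\label{special}
The estimate \eqref{goal} holds for $f=(x+y+z)^2+e_1x+e_2y+e_3z$ with distinct $e_1,e_2,e_3$.
\end{lemma}
\begin{proof}
Put $\Phi(t,\xi)=t^2/(4\xi)$, $\ell_i=t+e_i\xi$ for $i\le3$, and $\ell_4=\xi$. These four forms are pairwise independent. For $\xi\in[1,4]$ and bounded $s$, Fresnel's integral gives
\[e(-R\xi s^2)=c\,(R/\xi)^{1/2}\int e(R\Phi-Rts)\,\zeta(\ell_1)\,dt+O(R^{-10}),\]
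where $c$ is a constant and $\zeta$ is a smooth cutoff equal to $1$ on a large interval. Take $s=x+y+z$ and use duality. If \eqref{goal} fails, we get $|J|\ga1$, where
\[J=\int_{\RR^2}F,\qquad F=e(R\Phi)\prod_{i=1}^4g_i\circ\ell_i.\]
Here $g_i(u)$ is $R^{\alpha_i/2}\widehat{\mu_i}(Ru)$, cut off to a bounded interval, for $i\le3$, and $g_4$ is supported in $[1,4]$. All $\|g_i\|_2\la1$ by Lemma \ref{frost}. After a linear change of variables, $\int|F|$ is a form $\cT_\lambda$ with $d=1$, and any of the $g_i$ can be put first.

{\bf Step 1: Additive structure.} Call the intervals $[j/R,(j+1)/R)$ cells. For $i=1,2$, Lemma \ref{frost} shows that the sum of $R^{-1}\sup|g_i|^2$ over the cells meeting an interval $I$ is $\la|I|^\sigma$, if $|I|\ge1/R$. Sort the cells by the dyadic size of $\sup|g_i|$ and keep the class that contributes most to $J$. By \eqref{holder} this class still has $L^2$ norm $\approx1$. So we may assume that $g_i$ is supported on a union $T_i$ of cells with
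\[|g_i|\la|T_i|^{-1/2},\qquad|T_i\cap I|\la|I|^\sigma|T_i|\quad(|I|\ge1/R).\]

Suppose that the restriction of $g_1$ to a union of cells $T\subset T_1$ contributes at least $|J|/2$. Then $|T|\ga|T_1|$, and Lemma \ref{energy} with Cauchy--Schwarz gives $\|1_T*1_T\|_2^2\ga|T|^3$. So some union of cells $T'\subset T$ has $|T'|\ga|T_1|$ and $|jT'-jT'|\la|T'|$ for each fixed $j$. Remove such sets from $T_1$ one after another, until the rest contributes less than $|J|/2$. This takes $\la1$ steps, so one of the removed sets contributes $\ga1$. Keep only this set, and do the same for $T_2$.

Now $|jT_i-jT_i|\la|T_i|$ for $i=1,2$. The second bound in \eqref{holder} gives $|T_1|\approx|T_2|$; put $\omega=|T_1|$. As in Lemma \ref{energy}, it also lets us assume $|g_3|,|g_4|\la\omega^{-1/2}$.

{\bf Step 2: Shifts.} Let $\Omega=\ell_1^{-1}(T_1)\cap\ell_2^{-1}(T_2)$. Put $w_j=(-e_j,1)$ for $j\le3$ and $w_4=(1,0)$, so that $\ell_j(w_j)=0$. For each $j$, some line in the direction $w_j$ meets $\Omega$ in length $\ga\omega$. This is clear for $j=1,2$. For $j=3$ it follows from
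\[1\la\Big(\int|F|\Big)^2\le\int_\Omega|g_3\circ\ell_3|^2\int\prod_{i\ne3}|g_i\circ\ell_i|^2\la\omega^{-1}\int_\Omega|g_3\circ\ell_3|^2,\]
and $j=4$ is the same. Parametrize this line with velocity $w_j$, and let $m_j$ be the normalized length on its intersection with $\Omega$. Then $m_j(I)\la|I|^\sigma$ for $|I|\ge1/R$.

Given a small $\rho>0$, choose $I_0$ to maximize $m_j(I_0)|I_0|^{-\sigma/2}$ subject to $1/R\le|I_0|\le R^{-\rho}$, and put $r=|I_0|$. The maximum is $\ga R^{-\rho}$ and $\la r^{\sigma/2}$, so $R^{-2\rho/\sigma}\la r\le R^{-\rho}$. Condition $m_j$ on $I_0$ and subtract one of its points. We obtain a random variable $h$ with
\[|h|\le r,\qquad hw_j\in\Omega-\Omega,\qquad\PP(h/r\in I)\le|I|^{\sigma/2}\quad\text{for }|I|\ge1/(Rr).\]
We call it a shift of size $r$ in the direction $w_j$.

{\bf Step 3: Differencing.} Take $k$ from \eqref{decay} with $\kappa=\sigma/2$, and put $\rho=\sigma/(8k)$ and $\rho'=\sigma\rho/40$. Let $h_1,\dots,h_N$ be independent shifts, with directions $v_n$. The first $k$ come from $\rho$, and have direction $w_1$ and a common size $r$. The others come from $\rho'$ and have sizes $r_n$. Three of them have directions $w_2,w_3,w_4$, and the rest have direction $w_1$. Since $Rr^k\ga R^{3/4}$ and $r^{1/20}\la r_n\le R^{-\rho'}$, we can choose $N$, bounded in terms of $\sigma$, so that
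\[L:=Rr^k\prod_{n>k}r_n\in[r^{-1/4},r^{-1/2}].\]

We have $J=\int\EE F(z+\sum h_nv_n)\,dz$. Only $z\in\Omega+N(\Omega-\Omega)$ contribute, and this set has measure $\la\omega^2$. Each factor $g_j\circ\ell_j$ is independent of some $h_n$. So $N$ applications of Cauchy--Schwarz give $|\EE F(z+\sum h_nv_n)|\la\omega^{-2}B(z)^{1/2^N}$, where
\[B(z)=\EE\,e\Big(R\sum_{\iota\in\{0,1\}^N}(-1)^{|\iota|}\Phi\big(z+\textstyle\sum_nh_n^{\iota_n}v_n\big)\Big)\]
and $h_n^0,h_n^1$ are independent copies of $h_n$.

A direct computation gives $\partial_{v_1}\cdots\partial_{v_N}\Phi=\ell/\xi^N$, where $\ell$ is a linear form whose $t$-coefficient is $\pm(N-1)!/2$. The points with $|\ell(z)|\le R^{-\rho'/2}$ contribute to $J$ at most the integral of $|F|$ over a strip of width $\la R^{-\rho'/2}$. This strip is transversal to the level lines of $\ell_1$ or of $\ell_2$. Hence the integral of $|g_1\circ\ell_1|^2|g_2\circ\ell_2|^2$ over it is $\la R^{-\sigma\rho'/2}$, and by Cauchy--Schwarz the contribution is $\la R^{-\sigma\rho'/4}$.

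For the other $z$, fix the variables with $n>k$. By the fundamental theorem of calculus, the phase in $B(z)$ equals
\[L\,ab\,u_1\cdots u_k+O(R^{o(1)}Lr),\qquad u_n=\frac{h_n^0-h_n^1}{r},\qquad b=\prod_{n>k}\frac{h_n^0-h_n^1}{r_n}.\]
Here $a$ does not depend on the first $k$ shifts, and is an average of $\ell/\xi^N$ over points within $\la R^{-\rho'}$ of $z$. Thus $R^{-\rho'/2}\la|a|\la1$. Outside an event of probability $O(R^{-\sigma\rho'/(4N)})$ we have $|b|\ge R^{-\rho'/2}$, and then $R^{\rho/5}\la L|ab|\la r^{-1/2}$. Since $Lr\le r^{1/2}$, \eqref{decay} gives $B(z)\le R^{-c}$ with $c=c(\sigma)>0$. This contradicts $|J|\ga1$.
\end{proof}

\section{Proof of Theorems \ref{quad} and \ref{analytic}}

The $L^2$ theory gives \eqref{goal} with $\epsilon=0$, and we must show that it cannot be nearly sharp. We follow the distribution of $\mu_1$ in the position--frequency plane. If the bound is nearly sharp, then inside a typical small square this distribution is almost invariant under dilation by a cross-ratio $\lambda$, which varies with the other variables. The sum-product theorem then forces it to fill a rectangle. We apply this at all scales, including those below the uncertainty scale, and find that the distribution concentrates on a thin tube. A Frostman measure cannot do that. For related multilinear smoothing inequalities see Christ \cite{Ch}.

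Put $\delta=R^{-1/2}$. The first lemma is in the spirit of the Darmois--Skitovich theorem.

\begin{lemma}\label{ring}
Let $X\subset B(0,1/\delta)\subset\RR^2$ be a union of squares from a grid of side at least $\delta$. Let $\theta$ be a probability measure on numbers $\lambda$ with $|\lambda|\approx|1-\lambda|\approx1$. Assume that $\theta(I)\la|I|^\kappa$ for $|I|\ge\delta^c$, where $\kappa,c\in(0,1]$ are fixed. Suppose that for each $\lambda$ in the support of $\theta$ there are $F_i\ge0$ with $\|F_i\|_2\la1$ and $\cT_\lambda(1_X,F_2,F_3,F_4)\ga|X|^{1/2}$. Then there is a rectangle $\Pi$ with $|\Pi|\la|X|\la|X\cap\Pi|$.
\end{lemma}
\begin{proof}
Let $w=|\widehat m|^2$ with $m=1_X/|X|$, so that $\|w\|_2^2\le\int w=|X|^{-1}$. Put $\cD g(\xi)=\int g(\lambda\xi)\,d\theta(\lambda)$. Lemma \ref{energy} gives $\langle\cD w,w\rangle\ga|X|^{-1}$. Jensen's inequality for the positive operator $\cD^*\cD$ gives, for any fixed $k$,
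\[\langle(\cD^*\cD)^kw,w\rangle\ge\langle\cD w,w\rangle^{2k}\|w\|_2^{2-4k}\ga|X|^{-1}.\]
Let $\Theta$ be the law of $\lambda_1\cdots\lambda_k/(\lambda_1'\cdots\lambda_k')$, with independent factors of law $\theta$. Let $\xi$ be random with density $|X|w\le|X|$. Independently, let $h$ be the difference of two independent uniform points of $X$. Since $w(s\xi)=\EE_h\,e(-s\xi\cdot h)$, the last display says
\[\EE\,\widehat\Theta(\xi\cdot h)\ga1.\]

We have $\theta(I)\la|I|^{c\kappa/4}$ for $|I|\ge\delta^4$. So for a suitable $k$, \eqref{decay} gives $|\widehat\Theta(t)|\la|t|^{-\tau}$ for $|t|\le2\delta^{-3}$. Also $\|1_X(\cdot+y)-1_X\|_2^2\lesssim|y||X|/\delta$, which implies $\PP(|\xi|>\delta^{-2})\lesssim\delta$. Hence $\PP(|\xi\cdot h|\le M)\ga1$ for some $M\la1$. By Cauchy--Schwarz, independent copies $\xi_1,\xi_2$ of $\xi$ satisfy
\[\PP\big(|\xi_1\cdot h|\le M,\ |\xi_2\cdot h|\le M\big)\ga1.\]

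For fixed $\xi_1$, the set of $\xi_2$ with $|\xi_2|\le|\xi_1|$ and $|\det(\xi_1,\xi_2)|\le t$ has area at most $4t$. So $\PP(|\det(\xi_1,\xi_2)|\le t)\le8t|X|$. We can therefore fix $\xi_1,\xi_2$ with $|\det(\xi_1,\xi_2)|\ga|X|^{-1}$ such that $h$ lies in the parallelogram $\{|\xi_1\cdot h|,|\xi_2\cdot h|\le M\}$ with probability $\ga1$. This parallelogram has area $\la|X|$, and some translate of it contains a proportion $\ga1$ of $X$. Enclose the translate in a rectangle of comparable area.
\end{proof}

\begin{lemma}\label{generic}
Let $f$ be as in Theorem \ref{analytic}. Then \eqref{goal} holds after the $\mu_i$ are restricted to suitable intervals.
\end{lemma}
\begin{proof}
{\bf Step 1: The cross-ratio.} Write $x=(x_1,x_2,x_3)$, and let subscripts on $f$ denote derivatives. For $\{i,j,k\}=\{1,2,3\}$ put
\[\kappa_i=\frac{f_{jk}}{f_jf_k},\qquad\lambda=\frac{\kappa_3-\kappa_1}{\kappa_2-\kappa_1}.\]
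Since \eqref{hirota} never holds, no $f_i$ and no $\kappa_i-\kappa_j$ vanishes identically, and $\lambda$ is not constant. Exchanging $x_1$ and $x_2$ replaces $\lambda$ by $1-\lambda$, so we may assume that $\lambda$ is not a function of $x_1$ alone. By Fubini, the zero set of a nonzero analytic function is null for a product of nonatomic measures. So we may restrict $\mu_1\times\mu_2\times\mu_3$ to the interior of a small closed box $V$ on which the $f_i$, the $\kappa_i-\kappa_j$, and one of $\partial_2\lambda,\partial_3\lambda$ do not vanish.

Let $\Gamma\subset(\RR^2)^4$ be the set of points
\[\big((x_1,\xi f_1),\,(x_2,\xi f_2),\,(x_3,\xi f_3),\,(f,\xi)\big),\qquad x\in V,\quad\xi\in[1/2,5].\]
With $H$ the Hessian of $f$, the differentials of the four components are
\[L_i(h,\eta)=\big(h_i,\ \eta f_i+\xi(Hh)_i\big)\quad(i\le3),\qquad L_4(h,\eta)=(\nabla f\cdot h,\ \eta).\]
Put $t_i=f_ih_i$ and $E_j=\eta/\xi+\kappa_j(t_1+t_2+t_3)$. For $\{i,j,k\}=\{1,2,3\}$, the two entries of $L_i$ span the same space as $t_i$ and $E_j+(\kappa_k-\kappa_j)t_j$. The entries of $L_4$ span the same space as $E_1,E_2$. Take the coordinates
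\[u=(E_1,\,-\lambda E_2),\qquad v=\big((\kappa_2-\kappa_1)t_1,\ E_2+(\kappa_3-\kappa_2)t_2\big)\]
on $\RR^4$. Then
\begin{align*}
u+\lambda v&=\big(E_1+(\kappa_3-\kappa_1)t_1,\ \lambda(\kappa_3-\kappa_2)t_2\big),\\
u+v&=\big(E_1+(\kappa_2-\kappa_1)t_1,\ (1-\lambda)(E_2+(\kappa_1-\kappa_2)t_2)\big).
\end{align*}
After applying one invertible matrix to both $u$ and $v$, we get
\begin{equation}\label{normal}
L_1=v,\qquad L_2=M_2(u+\lambda v),\qquad L_3=M_3(u+v),\qquad L_4=M_4u,
\end{equation}
with invertible $2\times2$ matrices $M_i$. In particular any two of the $L_i$ are independent. We take $V$ so small that, by homogeneity in $\xi$, any two components are bi-Lipschitz coordinates on $\Gamma$.

{\bf Step 2: Wave packets.} Fix a real $\varphi\in C_c^\infty((-1,1))$ with $\sum_{j\in\ZZ}\varphi(y-j)^2=1$. The functions
\[\varphi_p(y)=(2\delta)^{-1/2}\varphi\big((y-x_p)/\delta\big)\,e(R\xi_py),\qquad p=(x_p,\xi_p)\in\delta\ZZ\times\tfrac\delta2\ZZ,\]
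form a Parseval frame of $L^2(\RR)$. Let $\chi\in C_c^\infty(V)$ equal $1$ near the support of the product measure, and put
\[\Lambda(g_1,g_2,g_3,g_4)=\int\chi(x)\,g_1(x_1)g_2(x_2)g_3(x_3)\,\overline{g_4(f(x))}\,dx.\]
If $\xi_{p_4}\in[1/2,5]$, then rescaling by $\delta$ and integrating by parts gives
\begin{equation}\label{kernel}
|\Lambda(\varphi_{p_1},\dots,\varphi_{p_4})|\lesssim_N\delta\,\big(1+\delta^{-1}\operatorname{dist}((p_1,\dots,p_4),\Gamma)\big)^{-N}.
\end{equation}

Suppose that \eqref{goal} fails. Test $\nu$ against a function $g$ with $\|g\|_2=1$ and spectrum in $[R,4R]$, and expand $g$ and the $\mu_i$ in the frame. Put $c_{i,p}=R^{(\alpha_i-1)/2}\int\overline{\varphi_p}\,d\mu_i$ for $i\le3$, and $c_{4,p}=\langle g,\varphi_p\rangle$. The terms of $g$ with $\xi_p\notin[1/2,5]$ are negligible. By \eqref{kernel}, so are all terms with $p$ outside a bounded set. Delete these terms and put $g_i=\sum_pc_{i,p}\varphi_p$. We obtain
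\begin{equation}\label{large}
|\Lambda(g_1,g_2,g_3,g_4)|\ga\delta.
\end{equation}

For $E\subset\RR^2$ put $a_i(E)=\sum_{p\in E}|c_{i,p}|^2$. For $i\le3$ and intervals $I,J$ of length at least $\delta$, Lemma \ref{frost} gives $a_i(I\times J)\lesssim\mu_i(3I)|J|^{1-\alpha_i}$. In particular all $a_i(\RR^2)\la1$.

Let $T$ be an $r\times r^2$ rectangle in any direction, with $\delta\le r^2\le1$, and let $l\in[r^2,2r]$ be its horizontal extent. A vertical strip of width $r^2$ meets $T$ in a set of height $\lesssim r^3/l$. Summing over the strips, we get for $i=1,2$
\begin{equation}\label{tube}
a_i(T)\lesssim l^{\alpha_i}(r^3/l)^{1-\alpha_i}=r\,(l/r)^{\alpha_i}(r^2/l)^{1-\alpha_i}\lesssim r^{1+\sigma}.
\end{equation}
From now on we use nothing else about the $\mu_i$.

{\bf Step 3: Pigeonholing.} Choose $K\la1$ such that quadruples at distance more than $K\delta$ from $\Gamma$ contribute $O(\delta^{100})$ in \eqref{kernel}. Call a quadruple $\bQ=(Q_1,\dots,Q_4)$ of dyadic squares of side $r\ge\delta$ \emph{linked} if $Q_1\times\dots\times Q_4$ is within $Kr$ of a point of $\Gamma$. Fix such a base point for each linked $\bQ$, and let $\lambda(\bQ)$ be the value of $\lambda$ there. Prescribing two of the squares leaves $\la1$ linked quadruples. So Cauchy--Schwarz gives, for any sets $E_i$,
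\begin{equation}\label{cs}
\sum_{\bQ\text{ linked}}\prod_ia_i(Q_i\cap E_i)^{1/2}\la\prod_ia_i(E_i)^{1/2}.
\end{equation}
With $r=\delta$ this shows that $|\Lambda|\la\delta\prod_ia_i(\RR^2)^{1/2}$, for any choice of the coefficients.

Put $\Delta=2^{-\lceil\sqrt{\log(1/\delta)}\rceil}\approx1$, and call the scales $\Delta^j\in[\delta,1]$ admissible. A set $P$ of indices $p$ is \emph{uniform} if, for each admissible $r$, every dyadic $r$-square that meets $P$ contains $\approx\#P/N(r)$ of its points, where $N(r)$ is the number of such squares. Pigeonholing one scale at a time shows that every $P$ has a uniform subset of size $\ga\#P$, as in \cite{KS}. Repeating this partitions $P$ into $\la1$ uniform sets.

Discard the $c_{1,p}$ with $|c_{1,p}|\le\delta^2$, sort the others by dyadic size, and partition each class in this way. One piece still satisfies \eqref{large}. So we may assume that $c_{1,p}$ is supported on a uniform set $P$, on which $|c_{1,p}|$ is constant up to a factor $2$. Necessarily $a_1(\RR^2)\approx1$, and so $a_1(Q)\approx1/N(r)$ for every $r$-square $Q$ that meets $P$. Along a subsequence,
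\[N(\delta^\rho)=\delta^{-\beta(\rho)+o(1)}\qquad(0\le\rho\le1),\]
where $\beta$ is Lipschitz and $\beta(0)=0$.

\begin{claim}
Let $r\approx\delta^\rho$ be admissible, $0<\rho<1$. Suppose that numbers $b(\bQ)\ge0$, indexed by the linked quadruples of $r$-squares, satisfy $b(\bQ)\la\prod_ia_i(Q_i)^{1/2}$ and $\sum b(\bQ)\ga1$. Then there are a square $Q_1$ and a probability measure on the linked quadruples that begin with $Q_1$ and satisfy
\begin{equation}\label{good}
b(\bQ)\ga\prod_ia_i(Q_i)^{1/2}>0,
\end{equation}
such that the law $\theta$ of $\lambda(\bQ)$ obeys $\theta(I)\la|I|^{\sigma/2}$ for $|I|\ge r$.
\end{claim}

Indeed, by \eqref{cs} the quadruples satisfying \eqref{good}, with a suitable $o(1)$, carry half of $\sum b(\bQ)$. By Cauchy--Schwarz, $\sum a_1(Q_1)a_2(Q_2)\ga1$ over these quadruples. So for some $Q_1$, those beginning with $Q_1$ have $\sum a_2(Q_2)\ga1$. Give them weights proportional to $a_2(Q_2)$.

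Let $(x^*,\xi^*)\in Q_1$ and $|I|=t\in[r,1]$. If $\lambda(\bQ)\in I$, then $Q_2$ lies within $\la t$ of the image of a fixed level curve of $\lambda(x^*,\cdot,\cdot)$ under $(x_2,x_3)\mapsto(x_2,\xi^*f_2/f_1)$. This level curve is a graph with derivatives $\la1$. Hence these squares $Q_2$ are covered by $\la t^{-1/2}$ rectangles of size $t^{1/2}\times t$. Now \eqref{tube} gives $\theta(I)\la t^{\sigma/2}$, which proves the Claim.

{\bf Step 4: Scales above $\delta$.} Let $0<\rho<\rho'\le\min\{2\rho,1\}$, and take admissible scales $r\approx\delta^\rho$ and $r'\approx\delta^{\rho'}$. Let $b(\bQ)$ be the sum of $\prod_ia_i(q_i)^{1/2}$ over the linked quadruples of $r'$-squares $q_i\subset Q_i$. The Claim applies, by \eqref{kernel}, \eqref{large} and \eqref{cs}. Let $X$ be the union of the $r'$-squares in $Q_1$ that meet $P$. Each of them has $a_1(q)/a_1(Q_1)\approx r'^2/|X|$.

Fix $\bQ$ as in \eqref{good}, with base point $(z_1,\dots,z_4)$. For $i\ge2$ put
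\[F_i=\frac1{r'}\sum_{q\subset Q_i}\Big(\frac{a_i(q)}{a_i(Q_i)}\Big)^{1/2}1_{q^*},\]
where $q^*$ is a dilate of $q$ by a large factor $\la1$. Then $\|F_i\|_2\la1$. Since $r^2\la r'$, every linked quadruple of $r'$-squares in $\bQ$ lies within $\la r'$ of the tangent plane to $\Gamma$ at the base point. So the set of $(u,v)$ with $z_1+v\in q_1$ and $z_i+L_i(u,v)\in q_i^*$ for $i\ge2$ has measure at least $r'^4$. Summing and using \eqref{good}, we get
\[\iint1_X(z_1+v)\prod_{i\ge2}F_i\big(z_i+L_i(u,v)\big)\,du\,dv\ga|X|^{1/2}.\]
By \eqref{normal} this is the hypothesis of Lemma \ref{ring}. So there is a rectangle $\Pi$ with $|\Pi|\la|X|\la|X\cap\Pi|$. Intersecting with $Q_1$, we may assume that its sides satisfy $W\le L\lesssim r$.

Let $t\in[r',r]$ be admissible. The set $X\cap\Pi$ fills a proportion $\ga1$ of both $X$ and $\Pi$. So the number of $t$-squares that meet it is $\approx N(t)/N(r)$, by uniformity, and is also $\approx(1+L/t)(1+W/t)$. Taking $t=r'$ and using $|X|\approx LW$ shows that $W\ga r'$. Along a subsequence, $L\approx\delta^l$ and $W\approx\delta^w$ with $\rho\le l\le w\le\rho'$, and
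\begin{equation}\label{profile}
\beta(s)=\beta(\rho)+(s-l)_++(s-w)_+\qquad(\rho\le s\le\rho').
\end{equation}
Thus $\beta$ is convex on each such interval, and hence on $[0,1]$.

{\bf Step 5: Scales below $\delta$.} We show that
\begin{equation}\label{last}
\beta(1)-\beta(9/10)\le1/10.
\end{equation}
Take an admissible $r\approx\delta^{9/10}$ and put $D=r/\delta$. Let $g_{i,Q}=\sum_{p\in Q}c_{i,p}\varphi_p$, and apply the Claim to $b(\bQ)=\delta^{-1}|\Lambda(g_{1,Q_1},\dots,g_{4,Q_4})|$. Fix $\bQ$ as in \eqref{good}. Let its base point have parameters $(x,\xi)$ and components $(x_i,\xi_i)$, $i\le4$. Put
\[G_i(y)=a_i(Q_i)^{-1/2}\,\delta^{1/2}\,g_{i,Q_i}(x_i+\delta y)\,e(-\xi_iy/\delta).\]
Then $G_i$ is supported in $|y|\la D$, and
\[\|G_i\|_2\le1,\qquad\|G_i\|_1,\|G_i\|_\infty\la D^{1/2},\qquad\|G_i'\|_2\la D,\qquad\|G_i'\|_\infty\la D^{3/2}.\]
Substitute $x+\delta y$ in $\Lambda$. Expand $f$ to first order in the argument of $G_4$ and to second order in the phase, and freeze $\chi$. The total error is $\la\delta D^5\approx\delta^{1/2}$. So \eqref{good} gives $|\Lambda_0(G_4)|\ga1$, where
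\[\Lambda_0(G)=\int_{\RR^3}G_1(y_1)G_2(y_2)G_3(y_3)\,\overline{G(\nabla f\cdot y)}\,e\big(-\tfrac\xi2\,y\cdot Hy\big)\,dy,\]
with $\nabla f$ and $H$ evaluated at $x$. Define $\Psi$ by $\Lambda_0(G)=\langle\Psi,G\rangle$. Then $\|\Psi\|_2\ga1$. We shall replace $G_4$ by this dual function, a device familiar from the theory of Gowers norms (see for example \cite{PP}).

The ambiguity function
\[\cA G(h,\eta)=\int G(y+h/2)\overline{G(y-h/2)}\,e(-\eta y)\,dy\]
satisfies $\|\cA G\|_\infty=\cA G(0)=\|\cA G\|_2=\|G\|_2^2$. Writing two points of $\RR^3$ as $y\pm h/2$, we find that for every test function $\zeta$ and every $\eta$,
\[\int_\RR\cA\Psi(t,\eta)\zeta(t)\,dt=\int_{\RR^3}\zeta(\nabla f\cdot h)\prod_{i=1}^3\cA G_i\big(L_i(h,\eta)\big)\,dh.\]
Put $A_1=|\cA G_1|$, $A_i=|\cA G_i|\circ M_i$ for $i=2,3$, and $A_4=|\cA\Psi|\circ M_4$. By \eqref{normal},
\begin{equation}\label{amb}
A_4(u)\la\int A_1(v)A_2(u+\lambda v)A_3(u+v)\,dv\la1.
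\end{equation}
In particular $\|\Psi\|_2\approx1$ and $\|A_4\|_2\la1$.

Next apply Cauchy--Schwarz in $y_1$ to $\|\Psi\|_2^2=\Lambda_0(\Psi)$. Make the same substitution, now with $h_1=0$, and use $\nabla f\cdot y$ as a variable in place of $y_1$. This gives
\[\|\Psi\|_2^4\le\frac1{|f_1|}\int\cA G_2(L_2)\,\cA G_3(L_3)\,\overline{\cA\Psi(L_4)}\,dh_2\,dh_3,\]
where $h_1=0$ and $\eta=-\xi(Hh)_1/f_1$. The domain of integration is the plane $L_1=0$, that is, $v=0$. Therefore
\[1\la\int A_2A_3A_4\,du\le\|A_2\|_2\|A_3\|_4\|A_4\|_4\la\|A_4\|_4.\]
Multiply the first inequality in \eqref{amb} by $A_4^3$ and integrate. We get
\[\cT_\lambda(A_1,A_2,A_3,A_4^3)\ga1,\qquad\|A_4^3\|_1,\ \|A_4^3\|_2\la1.\]
By \eqref{holder}, the region where $A_1\le\epsilon_0$ contributes $\la\epsilon_0$. Choose $\epsilon_0\approx1$ so that this is less than half of the total, for every $\bQ$ in \eqref{good}. Let $X$ be the union of the dyadic $\delta$-squares that meet $\{A_1>\epsilon_0\}$. A change of base point only translates and modulates $G_1$, so $A_1$ and $X$ depend only on $Q_1$.

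The function $A_1$ has Lipschitz constant $\la D$. So $A_1\ge\epsilon_0/2$ on $X$, and $|X|\la1$. Also $A_1(h,\eta)=0$ unless $|h|\la D$, and $|\eta|A_1(h,\eta)\la D$ by integration by parts. So $X$ lies in a disc of radius $\la D$ about the origin. We have $\cT_\lambda(1_X,A_2,A_3,A_4^3)\ga1$, which forces $|X|\approx1$ by \eqref{holder}. Lemma \ref{ring} now gives a rectangle $\Pi$ with $|\Pi|\la1\la|X\cap\Pi|$. Its shorter side is $\la1$, so $X\cap\Pi$ is covered by $\la D$ unit discs. One of them, say $B$, has
\[\int_BA_1^2\ga1/D.\]

On the other hand, let $m=\#(P\cap Q_1)$. Then $G_1=\sum\gamma_p\psi_p$, a sum of $m$ rescaled packets with $|\gamma_p|\lesssim m^{-1/2}$. Expand $\cA G_1$ as a sum over pairs $(p,p')$. The term of the pair $(p,p')$ decays rapidly away from the point $(p-p')/\delta$, so only $\la m$ pairs matter on $B$. The functions $\psi_p\otimes\overline{\psi_{p'}}$ belong to a Parseval frame of $L^2(\RR^2)$, and $G\otimes\overline G\mapsto\cA G$ extends to a linear isometry. Hence $\int_BA_1^2\la m\cdot m^{-2}$. It follows that $m\la D$, which is \eqref{last}.

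{\bf Step 6: Conclusion.} By \eqref{last} and convexity, $\beta$ has slope at most $1$ on $[0,9/10]$. Apply Step 4 with $\rho=1/4$ and $\rho'=1/2$. Then $N(r)\la1/r$, and \eqref{profile} forces $w=1/2$. So the $r'$-squares that meet $\Pi$ are covered by $\la1$ rectangles of size $r\times r^2$. These squares have $a_1$-mass $\ga a_1(Q_1)\approx1/N(r)\ga r$. Since $r\approx\delta^{1/4}$, this contradicts \eqref{tube}.
\end{proof}

Lemma \ref{generic} proves Theorem \ref{analytic}.

\begin{proof}[Proof of Theorem \ref{quad}]
By Theorem \ref{analytic} we may assume that $f$ satisfies \eqref{hirota}. The three mixed derivatives of $f$ are constants. At least two of them are nonzero, since otherwise $f=r(x)+q(y,z)$ in some ordering. At least two of $a,b,c$ are nonzero as well. So \eqref{hirota} says that $f$ is constant in the nonzero direction $(af_{yz},bf_{xz},cf_{xy})$. If a coordinate of this vector vanished, $f$ would be a polynomial in one variable and a linear form in the other two, which is excluded.

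Hence $a,b,c$ and the mixed derivatives are all nonzero. Rescale $f$ and the variables so that the mixed derivatives equal $2$; this preserves \eqref{hirota}. Then
\[f=(x+y+z)^2+r_1(x)+r_2(y)+r_3(z),\]
and \eqref{hirota} reads $ar_1'(x)+br_2'(y)+cr_3'(z)=0$. So each $r_i$ is affine. The three slopes are distinct, since otherwise two of the variables would enter $f$ only through their sum. Lemma \ref{special} now applies.
\end{proof}

Corollary \ref{examples} follows by taking $\eta=1/2$ and $c=\min\{\epsilon/3,1/6\}$.

\section{Proof of Theorem \ref{counter}}

We need two known results.

\begin{lemma}[Hajir, Maire and Ramakrishna \cite{HMR}; see {\cite[Proposition 3.1]{Po}}]\label{tower}
There are a constant $D\ge1$, an infinite set $\mathcal P$ of odd primes, and totally real number fields $K$ of arbitrarily large degree $d$, such that each $K$ has discriminant at most $D^d$ and every prime of $\mathcal P$ splits completely in every $K$.
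\end{lemma}

\begin{lemma}[Banaszczyk \cite{Ba}]\label{transfer}
If every nonzero vector in the dual of a lattice $\mathcal L\subset\RR^d$ has length at least $l$, then every point of $\RR^d$ is within $d/(2l)$ of $\mathcal L$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $Q\ge4D$ be a product of distinct primes from $\mathcal P$, to be chosen, and put $\vartheta=\prod_{p\mid Q}\frac{p+1}{2p}$. Take a field $K$ from Lemma \ref{tower} of large degree $d$, with real embeddings $a\mapsto a^{(i)}$. Put
\[N=(Q/D)^d,\qquad S=\Big\{a\in\cO_K:\sum_i(a^{(i)})^2\le dQ^2\Big\},\qquad E=\{a^{(1)}/Q:a\in S\}.\]

We first show that $E$ is dense in $[0,1]$ at scale $\sqrt d/N$. Consider the lattice of vectors $(Na^{(1)},a^{(2)},\dots,a^{(d)})$ with $a\in\cO_K$. Its dual consists of the vectors $(b^{(1)}/N,b^{(2)},\dots,b^{(d)})$ with $b$ in the inverse different. A nonzero such $b$ has norm at least $D^{-d}$ in absolute value. So the product of the coordinates is at least $Q^{-d}$ in absolute value, and the vector has length at least $\sqrt d/Q$. For $x\in[0,1]$, Lemma \ref{transfer} gives a lattice point within $\sqrt d\,Q/2$ of $(NQx,0,\dots,0)$. The corresponding $a$ satisfies $|a^{(1)}/Q-x|\le\sqrt d/N$, and it lies in $S$ when $d$ is large.

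Next we count the image, following \cite{Po}. Every element of $f(E,E,E)$ has the form $b^{(1)}/Q^2$, where $b=\ell_1(\mathbf a)^2+Q\ell_2(\mathbf a)$ and $\mathbf a\in S^3$. Such a $b$ is a square modulo $Q$. Since $\cO_K/Q\cO_K\cong\prod_{p\mid Q}\mathbb F_p^d$, it lies in one of $(\vartheta Q)^d$ residue classes. Moreover $\sum_i|b^{(i)}|\le C_fdQ^2$, where $C_f$ depends only on $f$.

Two distinct elements of one class differ by at least $Q$ in some embedding. So the cubes of side $Q$ centered at their images in $\RR^d$ have disjoint interiors. They lie in an $\ell^1$ ball of radius $(C_f+1)dQ^2$, whose volume is at most $(C_f'Q^2)^d$. Therefore
\[\#f(E,E,E)\le(C_f'\vartheta Q^2)^d=(C_f'\vartheta D^2)^dN^2.\]
Choose $Q$ with so many prime factors that $C_f'\vartheta D^2\le1/2$. Then $\#f(E,E,E)\le N^{2-c}$, where $c=\log2/\log(Q/D)\in(0,1/2]$.

Finally, fix $s$ with $1/2<s<1/(2-c)$, and take fields whose degrees $d_j$ grow very quickly. Put $\eta_j=\sqrt{d_j}/N_j$, $\rho_j=N_j^{-1/s}$ and $\rho_0=1$. Start from $[0,1]$. Inside each interval of generation $j-1$, choose $m_j=\lfloor\rho_{j-1}/(10\eta_j)\rfloor$ closed intervals of length $\rho_j$, centered at points of $E_j$ and separated by gaps of at least $\eta_j$. Let $A$ be the limit set. The standard bound for such constructions \cite[Example 4.6]{Fa} gives
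\[\dim_H(A)\ge\liminf_{j\to\infty}\frac{\log(m_1\cdots m_{j-1})}{-\log(m_j\eta_j)}=s.\]
Since $f$ is Lipschitz on $[0,1]^3$, we have $|f(A,A,A)|\lesssim N_j^{2-c}\rho_j\to0$. The last assertion of the theorem follows from this and Corollary \ref{examples}.
\end{proof}

It remains open whether $s(f)<2/3$ for $xy+z$, $x(y+z)$ and $(x-y)^2+z$. For these polynomials two of the $\kappa_i$ coincide, so the cross-ratio degenerates and Lemma \ref{ring} does not apply.

\end{document}
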